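\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RGP}{R_{\mathrm{GP}}}

\title{Carbon Copying With a Single Codebook}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transmitter that knows the channel state noncausally sends a common message to $K$ receivers that do not know it. The natural scheme uses one Gel'fand-Pinsker codebook for all of them. This scheme is suboptimal in general, and capacity results have relied on special structure, such as degraded, deterministic or additive links.

We develop a converse that needs no such structure. Call a discrete memoryless channel with state regular if its transition probabilities are positive and, in each state, different inputs have different output distributions. We show that every regular channel has a neighborhood in which the single codebook exactly achieves the multicast capacity. The neighborhood does not depend on the number of receivers, nor on any further states that are known to the transmitter and affect the links. The conclusion can fail if the condition on the inputs is dropped.

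When the receivers have conditionally independent and identically distributed private states of arbitrary strength, the links are positive and the average link is regular, we show that the single codebook achieves capacity to within a term exponentially small in $K$. We also determine the capacity of the two-receiver binary channel with additive interference and equal noise levels.
\end{abstract}

\section{Introduction}

Shannon \cite{Shannon} found the capacity of a channel whose random state is revealed causally to the encoder alone. Gel'fand and Pinsker \cite{GP} solved the noncausal problem by random binning, and Costa \cite{Costa} showed that their scheme removes additive Gaussian interference at no cost in rate. In each case the encoder knows exactly how the state acts on the receiver.

Much less is understood when one transmission must serve several receivers on which the state acts differently. This \emph{multicast} problem was studied by Khisti, Erez, Lapidoth and Wornell \cite{KELW} and by Steinberg and Shamai \cite{SS}. It is also the problem of \emph{robust} coding for one receiver whose channel is uncertain \cite{MDT,MW}. Binning a single codebook achieves the rate
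\begin{equation}
\RGP=\max_{p(u,x|s)}\ \min_{k}\ \{I(U;Y_k)-I(U;S)\}.
\label{eq:RGP}
\end{equation}
Nair, El Gamal and Chia \cite{NEC} refuted the conjecture that \eqref{eq:RGP} is always the capacity, using a separate codebook for each receiver. Capacity results include the noiseless two-receiver binary channel \cite{KELW}, degraded channels \cite{PS}, and certain deterministic and Gaussian channels \cite{NEC}. For additive Gaussian interference there are also asymptotic results \cite{KELW} and approximations to within a constant \cite{RS}. Extending the upper bounds to more general channels is posed as a problem in \cite{KELW}.

This paper gives such an extension. We prove that \eqref{eq:RGP} is the capacity whenever the links are close enough to a common regular channel. Thus the failure found in \cite{NEC} cannot be caused by a small uncertainty about such a channel. We also prove that \eqref{eq:RGP} is exponentially close to capacity when there are many receivers with private states, however strongly each state acts on its own link.

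The difficulty is that the usual converse produces a different auxiliary variable for each receiver. We write the output entropy of \emph{one} receiver in two ways. Comparing the two expressions controls a further auxiliary variable, from which those of \emph{all} the receivers can be generated. The use of fictitious outputs is in the spirit of the auxiliary receivers of Gohari and Nair \cite{GN}. A neighborhood theorem of similar form has recently been obtained for interference channels, by a genie argument \cite{Qu}.

The paper is organized as follows. Section~\ref{sec:model} defines the model. Sections~\ref{sec:small} and~\ref{sec:many} treat small mismatch and many receivers, Section~\ref{sec:binary} treats the noisy binary channel, and Section~\ref{sec:concl} concludes. The converses are proved in the Appendices.

\section{Multicast Channel Model}
\label{sec:model}

All alphabets are finite, and logarithms are natural.

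\begin{defn}
A $K$-user multicast channel consists of a state distribution $P$ on $\cS$ and memoryless links $W_k(y|x,s)$, $k=1,\dots,K$, from $\cX\times\cS$ to $\cY$. The state sequence $S^n$ is i.i.d.\ with distribution $P$. A code of rate $R$ maps $S^n$ and an independent message $M$, uniform on $\lceil e^{nR}\rceil$ values, to an input $X^n$. Receiver $k$ estimates $M$ from its output $Y_k^n$ alone. The capacity $C$ is the supremum of the rates at which the probability that some receiver errs can be made to vanish.
\end{defn}

By the union bound, $C$ does not depend on how the outputs are coupled given $(X^n,S^n)$. We discard states of probability zero.

The links will be compared with a \emph{nominal} channel $W(y|x,a)$. Its state $A=\alpha(S)\in\cA$ is a function of $S$, which we call the \emph{common state}. We denote its distribution by $P_A$.

\begin{defn}
The channel $W$ is \emph{regular} if $W(y|x,a)>0$ for all $(x,a,y)$, and $W(\cdot|x,a)\ne W(\cdot|x',a)$ for all $a$ and all $x\ne x'$.
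\end{defn}

For $|\cY|\ge2$, the regular channels form an open set of full measure.

\section{The Case of Small Mismatch}
\label{sec:small}

Our main result is the following coding theorem.

\begin{thm}
\label{thm:small}
For every regular channel $W$ and every positive distribution $P_A$, there is an $\eps>0$ with the following property. Let $K$ be arbitrary, let $S$ be any state for which $A=\alpha(S)$ has distribution $P_A$, and suppose that
\begin{equation}
|W_k(y|x,s)-W(y|x,\alpha(s))|\le\eps\qquad\text{for all }k,x,s,y.
\end{equation}
Then $C=\RGP$. Moreover, the maximum in \eqref{eq:RGP} is attained by a variable $U$ whose values are maps from $\cA$ to $\cX$, with $X=U(A)$.
\end{thm}

\begin{IEEEproof}
Achievability is the binning argument of \cite[eq.~(7)]{KELW}. The converse is given in Appendices~\ref{app:aux}--\ref{app:conv} and has three steps.
\begin{enumerate}
\item Each receiver $k$ is assigned an auxiliary variable $U_k$. We construct a variable $V$ from which every $U_k$ can be generated.
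\item A code loses rate in proportion to a certain distance between the conditional law of $(X,S)$ given $U_k$ and a finite set of laws with deterministic input. The corresponding distance for $V$ is at most a constant times the average distance for the $U_k$.
\item The rate gained by having different variables $U_k$, rather than a common one, is at most a small multiple of these distances. Hence the loss outweighs the gain.
\end{enumerate}
\end{IEEEproof}

No ordering of the links, uniqueness of the optimal $U$, or second-order condition is assumed. The theorem is of most interest when several receivers limit the rate at once, as statistically identical receivers do.

The theorem also describes optimal robust codes. The input is formed from the codeword and the common state only. The rest of the state is used solely to select the codeword within its bin.

The second condition in the definition of regularity cannot be removed.

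\begin{prop}
\label{prop:ex}
Every neighborhood of the channel $W(y|x,a)\equiv1/2$, with $\cX=\{0,1\}^2$ and $\cY=\{0,1\}$, contains a two-user channel with $C>\RGP$.
\end{prop}

\begin{IEEEproof}
Let $X=(X_1,X_2)$ and $S=(S_1,S_2)$, where $S_1,S_2$ are independent fair bits. For $0<\eps<1/2$, set
\[
W_k(1|x,s)=\tfrac12+\eps(x_k+s_k-1).
\]
Let $C_1$ be the Gel'fand-Pinsker capacity of one link. Coding separately on $X_1$ and $X_2$ gives $C\ge C_1$.

If $U$ is independent of $S$, then $\Pr\{Y_1=1|U\}$ lies within $\eps/2$ of $1/2$. The rate is then at most $C_1'=\log2-h(\frac12+\frac\eps2)$, where $h$ is the binary entropy. On the other hand, a fair bit $U=X_1$ that equals $S_1$ with probability $\frac12+\tau$ achieves $h(\frac12+\tau)-h(\frac12+\frac\eps2+\eps\tau)$ on link~1. This exceeds $C_1'$ for small $\tau>0$, so $C_1>C_1'$.

Suppose that some $U$ achieves at least $C_1$ in \eqref{eq:RGP}. Since $I(U;Y_k)-I(U;S_k)\le C_1$, we must have $I(U;S_2|S_1)=I(U;S_1|S_2)=0$. As $S_1$ and $S_2$ are independent, this forces $I(U;S)=0$, a contradiction.
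\end{IEEEproof}

\subsubsection*{Some Further Remarks}
\begin{enumerate}
\item If there is no common state, Theorem~\ref{thm:small} gives
\[
C=\max_{p(x|s)}\min_k\{I(X;Y_k)-I(X;S)\}.
\]
\item Neither $\eps$ nor the alphabet of $U$ depends on $K$. Applying the theorem to finite subfamilies and using compactness of the set of laws $p(u|s)$, we see that the converse also holds for an infinite family of links, with an infimum in \eqref{eq:RGP}.
\end{enumerate}

\section{The Case of Many Receivers}
\label{sec:many}

We now give each receiver a state of its own, with no restriction on its strength. Let $S=(A,B_1,\dots,B_K)$, where the $B_k$ are conditionally i.i.d.\ given $A$, with law $p(b|a)$. For a fixed channel $G$, let
\begin{equation}
W_k(y|x,s)=G(y|x,a,b_k),\qquad W(y|x,a)=\sum_b p(b|a)\,G(y|x,a,b).
\label{eq:many}
\end{equation}

\begin{thm}
\label{thm:many}
Suppose that $G$ is strictly positive and that the average channel $W$ in \eqref{eq:many} is regular. Then there are constants $c_1,c_2>0$ such that, for all $K$,
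\begin{equation}
\RGP\le C\le\RGP+c_1e^{-c_2K}.
\end{equation}
\end{thm}

\begin{IEEEproof}
The lower bound is \eqref{eq:RGP}. The upper bound is proved together with Theorem~\ref{thm:small} in Appendices~\ref{app:aux}--\ref{app:conv}. There the mismatch is small only after averaging over the receivers, and the exponential term accounts for the states in which this average is atypical.
\end{IEEEproof}

\subsubsection*{Some Further Remarks}
\begin{enumerate}
\item For the noiseless binary channel, it is shown in \cite{KELW} that the value of knowing the private states is $O(1/K)$. In general this value can be as large as a constant times $1/K$, so Theorem~\ref{thm:many} determines it with exponentially small relative error in such cases.

To see this, suppose that there is no common state. Let $W$ have capacity $C_0$, attained by an input law $p^*$ with output law $Q$. Put
\[
g(x,b)=\sum_y[G(y|x,b)-W(y|x)]\log\frac{W(y|x)}{Q(y)},\qquad
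\tilde g(x,b)=g(x,b)-\sum_{x'}p^*(x')g(x',b).
\]
Let $v$ be the mean of $\tilde g^2$ under $p^*(x)p(b)$. Take $U=X$ and
\[
p(x|s)=p^*(x)\Big[1+\frac\tau K\sum_k\tilde g(x,b_k)\Big]
\]
for a small fixed $\tau>0$. The input law remains $p^*$, and
\[
I(X;Y_k)\ge\E\log\frac{W(Y_k|X)}{Q(Y_k)}=C_0+\frac{\tau v}{K}.
\]
Bounding divergence by $\chi^2$-divergence gives $I(X;S)\le\tau^2v/K$. Hence $\RGP\ge C_0+\tau(1-\tau)v/K$.

\item If $G$ is within $\eps$ of a regular channel that does not depend on $b$, then Theorem~\ref{thm:small} applies, and $C=\RGP$ for every $K$.
\end{enumerate}

\section{Noisy Binary Case}
\label{sec:binary}

For two receivers and additive binary interference, no smallness assumption is needed. Let
\[
Y_k=X\oplus S_k\oplus Z_k,\qquad k=1,2,
\]
where $(S_1,S_2)$ has any joint law, and $Z_1,Z_2$ are identically distributed bits independent of $(X,S_1,S_2)$. The upper bound in \cite{KELW} has $H(S_1\oplus S_2)$ where the lower bound there has $H(S_1\oplus S_2\oplus Z_1)$. We show that the lower bound is tight.

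\begin{thm}
\label{thm:binary}
The capacity of this channel is
\begin{equation}
C=\RGP=\log2-\tfrac12H(S_1\oplus S_2\oplus Z_1)-\tfrac12H(Z_1).
\end{equation}
\end{thm}

\begin{IEEEproof}
The converse is in Appendix~\ref{app:binary}. The rate is achieved as in \cite{KELW}. Take $U=(J,X\oplus S_J)$ in \eqref{eq:RGP}, where $X$ and $J\in\{1,2\}$ are uniform, and $X$, $J$ and $S$ are independent.
\end{IEEEproof}

\section{Concluding Remarks}
\label{sec:concl}

We have shown that a single Gel'fand-Pinsker codebook is exactly optimal near every regular channel, and optimal up to an exponentially small term when there are many receivers. In these regimes, neither private codebooks nor multi-letter constructions offer more.

These results do not give the capacity of an arbitrary multicast channel. The radius $\eps$ in Theorem~\ref{thm:small} is small, and we have not tried to optimize it. The proof uses finite alphabets and positive transition probabilities, so it does not cover Gaussian or noiseless links. It would be interesting to remove these restrictions, and to decide whether the exponential term in Theorem~\ref{thm:many} is needed.

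\appendices

\section{A Common Auxiliary Variable}
\label{app:aux}

Appendices~\ref{app:aux}--\ref{app:conv} treat Theorems~\ref{thm:small} and~\ref{thm:many} together. We regard $W$ as a channel with input $(x,s)$ and put $\Delta_k=W_k-W$. Fix $\eta>0$ such that all entries of $W$ and of the $W_k$ are at least $\eta$. In Theorem~\ref{thm:small} we take half the least entry of $W$ and require $\eps\le\eta$. In Theorem~\ref{thm:many} we take the least entry of $G$. Put $\theta=\eta/2$.

Constants $c,c'>0$, and those implied by $\lesssim$, depend only on $\eta$, $W$ and $P_A$. They do not depend on $K$, $\cS$, $n$, or the parameter $\delta$ introduced below.

Fix a code. Let $I$ be uniform on $\{1,\dots,n\}$ and independent of everything else, and write $(X,S,A,Y_k)$ for the variables at time $I$. Let $\Gamma_0,\Gamma_1$ be memoryless channels with input $(x,s)$ and outputs $T_0,T_1$. For $t\in[0,1]$, draw an independent flag at each time, equal to 1 with probability $t$ and to 0 otherwise. Let $O_t$ consist of $M$, $I$ and, at every time $i\ne I$, the flag and the output of the channel that it selects.

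The following is a continuous form of the Csisz\'ar sum identity \cite{EK}. Its proof is that of the area theorem \cite{AKtB}.

\begin{lemma}
\label{lem:interp}
With $T_0,T_1$ on the right denoting the outputs at time $I$,
\[
\frac1n\big[H(T_1^n|M)-H(T_0^n|M)\big]=\int_0^1\big[H(T_1|O_t)-H(T_0|O_t)\big]\,dt.
\]
\end{lemma}

\begin{IEEEproof}
Give flag $i$ its own probability $t_i$. The entropy of all $n$ selected outputs, given $M$ and the flags, is affine in each $t_i$. By the chain rule, its derivative in $t_i$ is the conditional entropy of $T_{1i}$ minus that of $T_{0i}$, given $M$ and the flags and selected outputs at all other times. Integrate along $t_1=\dots=t_n$.
\end{IEEEproof}

Let $\tilde X$ be a noisy copy of $X$, which equals $X$ with probability $1-\theta$ and is otherwise drawn uniformly from $\cX$. We use two instances of $O_t$, both with $\Gamma_1=W_k$:
\begin{itemize}
\item $U_{k,t}$, for which $T_0=S$;
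\item $V_{k,t}$, for which $T_0=(S,\tilde X)$.
\end{itemize}
Thus $U_{k,t}$ is a function of $V_{k,t}$. After a change of $t$, this ordering also holds across receivers.

\begin{lemma}
\label{lem:degrade}
For all $j,k,t$, the variable $U_{k,t}$ can be realized so that $(X,S)\leftrightarrow V_{j,\theta t}\leftrightarrow U_{k,t}$ is a Markov chain.
\end{lemma}

\begin{IEEEproof}
The channel $W'=(W_k-\theta W_j)/(1-\theta)$ has entries at least $\theta$. Let $\overline{W'}(y|s)$ be its average over $x$. Then
\[
\frac{W'(y|\tilde x,s)-\theta\,\overline{W'}(y|s)}{1-\theta}
\]
is a channel, and applying it to $(\tilde X,S)$ simulates $W'$.

Process $V_{j,\theta t}$ one time at a time. Where the flag is 1, keep the output. Where it is 0, with probability $(1-\theta)t/(1-\theta t)$ set the flag to 1 and simulate $W'$; otherwise keep only $S$. The flag is now 1 with probability $t$. Given this, the output has law $\theta W_j+(1-\theta)W'=W_k$.
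\end{IEEEproof}

The next lemma is the key step. If $U_{k,t}$ and the common state nearly determine the input, then $V_{k,t}$ reveals little more about the state than $U_{k,t}$ does.

\begin{lemma}
\label{lem:key}
Fix $k$, and let $f_t:\cA\to\cX$ be any map chosen as a function of $U_{k,t}$. Then
\[
\int_0^1I(V_{k,t};S|U_{k,t})\,dt\lesssim\int_0^1\Pr\{X\ne f_t(A)\}\,dt.
\]
\end{lemma}

\begin{IEEEproof}
Write $U,V$ for $U_{k,t},V_{k,t}$. Lemma~\ref{lem:interp} gives
\begin{equation}
\frac1nH(Y_k^n|M)=H(S)+\int_0^1\big[H(Y_k|U)-H(S|U)\big]\,dt.
\label{eq:first}
\end{equation}
Since $X^n$ is a function of $(M,S^n)$, we have $H(S^n,\tilde X^n|M)=nH(S)+nH(\tilde X|X)$. Also,
\[
H(S,\tilde X|V)=H(S|V)+H(\tilde X|X)+I(X;\tilde X|S,V).
\]
Hence Lemma~\ref{lem:interp} also gives
\begin{equation}
\frac1nH(Y_k^n|M)=H(S)+\int_0^1\big[H(Y_k|V)-H(S|V)-I(X;\tilde X|S,V)\big]\,dt.
\label{eq:second}
\end{equation}
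Equating \eqref{eq:first} and \eqref{eq:second}, we obtain
\begin{equation}
\int_0^1I(V;S|U)\,dt=\int_0^1\big[I(V;Y_k|U)+I(X;\tilde X|S,V)\big]\,dt.
\label{eq:balance}
\end{equation}

Write $W_k=(1-\theta)W''+\theta/|\cY|$. Then $W''$ is a channel with entries at least $\theta$; call its output $Y''$. By convexity of mutual information in the channel and the chain rule,
\[
I(V;Y_k|U)\le(1-\theta)I(V;Y''|U)\le(1-\theta)I(V;S|U)+I(X;Y''|S,U).
\]
Moreover, $I(X;\tilde X|S,V)\le I(X;\tilde X|S,U)$. Using the row of input $f_t(A)$ as a reference distribution,
\[
I(X;Y''|S,U)\le\E\,D\big(W''(\cdot|X,S)\,\|\,W''(\cdot|f_t(A),S)\big)\le\Pr\{X\ne f_t(A)\}\log\frac1\theta.
\]
The same bound holds for $I(X;\tilde X|S,U)$, with $\log(|\cX|/\theta)$ in place of $\log(1/\theta)$. Substituting into \eqref{eq:balance} proves the lemma.
\end{IEEEproof}

\section{The Dual of the Single-Letter Problem}
\label{app:dual}

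For a law $\nu$ on $\cX\times\cS$, let $\pi(\nu)$ be its $S$-marginal and $\nu W_k$ the induced output law. We use the latter notation also for signed measures, and with $W$ or $\Delta_k$ in place of $W_k$. Let $\nu[U]$ be the conditional law of $(X,S)$ given $U$. For $f:\cA\to\cX$, let $\pi\circ f$ be the law under which $S\sim\pi$ and $X=f(A)$.

For a probability vector $\lambda$, let $R_\lambda$ be the maximum of $\sum_k\lambda_k[I(U;Y_k)-I(U;S)]$. This maximum, like that in \eqref{eq:RGP}, is attained, by the support lemma \cite{EK}. Time-sharing and the separating hyperplane theorem give $\RGP=\min_\lambda R_\lambda$. We fix a minimizing $\lambda$. In Theorem~\ref{thm:many}, $R_\lambda$ is convex and symmetric, so we take $\lambda_k=1/K$.

The next lemma uses concave envelopes as in \cite{Nair}, and the exponential form of the optimizer familiar from \cite{DYW}.

\begin{lemma}
\label{lem:dual}
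There are output laws $Q_k$ with entries at least $\eta$, and a function $\beta$ with $\E_P\beta(S)=\RGP$, such that the functions
\[
\psi_k(\nu)=D(\nu W_k\|Q_k)-D(\pi(\nu)\|P)-\E_\nu\beta(S),\qquad\psi=\sum_k\lambda_k\psi_k
\]
satisfy $\psi\le0$. For each $f:\cA\to\cX$ there is a law $\pi^f$ with $\eta^4\le\pi^f/P\le\eta^{-4}$ and
\begin{equation}
\psi(\pi\circ f)\le-\eta\,D(\pi\|\pi^f)\qquad\text{for all }\pi.
\label{eq:face}
\end{equation}
In Theorem~\ref{thm:many}, $\pi^f$ is invariant under permutations of $(b_1,\dots,b_K)$.
\end{lemma}

\begin{IEEEproof}
Let $U^*$ attain $R_\lambda$, and let $Q_k$ be its output laws. Put $F(\nu)=\sum_k\lambda_kD(\nu W_k\|Q_k)-D(\pi(\nu)\|P)$. For any $U$,
\begin{equation}
\sum_k\lambda_k[I(U;Y_k)-I(U;S)]=\E F(\nu[U])-\sum_k\lambda_kD(P_{Y_k}\|Q_k).
\label{eq:golden}
\end{equation}
Time-share $U^*$ with $U$, giving $U$ the weight $\tau$. The last sum in \eqref{eq:golden} is then $O(\tau^2)$, so optimality of $U^*$ implies $\E F(\nu[U])\le R_\lambda$.

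Therefore the concave function $\pi\mapsto\sup\{\E F(\nu):\E\pi(\nu)=\pi\}$, where the supremum is over random $\nu$, equals $R_\lambda$ at the interior point $P$. Let $\pi\mapsto\E_\pi\beta$ be a supporting function there. Then $\psi\le0$, with equality at each value of $\nu[U^*]$.

Suppose that $\nu=\pi\kappa$ maximizes $\psi$ among the laws with a given kernel $\kappa(x|s)$. Put
\[
g(s)=\sum_{k,x,y}\lambda_k\,\kappa(x|s)W_k(y|x,s)\log\frac{(\nu W_k)(y)}{Q_k(y)},
\]
so that $|g|\le\log(1/\eta)$. For every $\pi'$,
\begin{equation}
\psi(\pi'\kappa)=\E_{\pi'}[g-\beta]-D(\pi'\|P)+\sum_k\lambda_kD(\pi'\kappa W_k\|\nu W_k).
\label{eq:expand}
\end{equation}
The last sum is nonnegative and vanishes at $\pi'=\pi$. So $\pi$ also maximizes the remaining terms, which gives
\begin{equation}
\pi(s)=P(s)\exp\{g(s)-\beta(s)-\psi(\nu)\}.
\label{eq:gibbs}
\end{equation}
Apply this to $\nu[U^*]$ and average over $U^*$. We obtain $e^{\beta(s)}=\E e^{g_{U^*}(s)}$, whence $|\beta|\le\log(1/\eta)$.

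Now let $\pi^f$ maximize $\psi(\pi\circ f)$. The bounds on $\pi^f/P$ follow from \eqref{eq:gibbs}, in which $\psi(\nu)$ is a normalizing constant. By \eqref{eq:expand} and \eqref{eq:gibbs},
\[
\psi(\pi\circ f)=\psi(\pi^f\circ f)-D(\pi\|\pi^f)+\sum_k\lambda_kD\big((\pi\circ f)W_k\,\|\,(\pi^f\circ f)W_k\big).
\]
Each $W_k$ is a mixture of another channel and, with weight $\eta$, a uniform output. So each divergence in the sum is at most $(1-\eta)D(\pi\|\pi^f)$. This proves \eqref{eq:face} and shows that the maximizer $\pi^f$ is unique.

In Theorem~\ref{thm:many}, choose $U^*$ symmetric by time-sharing over the permutations of the receivers. Then the $Q_k$ are equal and $\beta$ is symmetric. By uniqueness, so is $\pi^f$.
\end{IEEEproof}

\section{Stability of the Single-Letter Problem}
\label{app:stab}

Put $\nu^f=\pi^f\circ f$, and define
\[
d_f(\nu)=\nu\{X\ne f(A)\}+D(\pi(\nu)\|\pi^f),\qquad d(\nu)=\min_fd_f(\nu).
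\]
Squared Hellinger distance is bounded both by $\ell_1$ distance and by divergence. Comparing $\nu$ and $\nu^f$ with $\pi(\nu)\circ f$ therefore gives
\begin{equation}
\|\nu-\nu^f\|_1^2\le4\sum_{x,s}\big(\sqrt\nu-\sqrt{\nu^f}\big)^2\lesssim\min\{d_f(\nu),1\}.
\label{eq:hell}
\end{equation}

Let $\|\cdot\|$ be the Euclidean norm on $\mathbb R^{\cY}$. For vectors $\phi=(\phi_1,\dots,\phi_K)$ with $\sum_k\lambda_k\|\phi_k\|^2\le1$, put
\[
z_\phi(x,s)=\sum_k\lambda_k\langle\phi_k,\Delta_k(\cdot|x,s)\rangle,\qquad Z_\phi(s)=\max_x|z_\phi(x,s)|.
\]
The following lemma collects all that we need about the mismatch.

\begin{lemma}
\label{lem:mis}
Fix $\delta\in(0,1)$. Suppose that $\eps$ is small enough in Theorem~\ref{thm:small}, or that $K$ is large enough in Theorem~\ref{thm:many}. Then for all $\nu$, $f$, $\phi$ and $k$,
\begin{align}
\E_\nu\big[Z_\phi(S)\,\mathbf 1\{X\ne f(A)\}\big]&\le\delta\,d_f(\nu)+\xi,\label{eq:ma}\\
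\sum_l\lambda_l\|(\nu-\nu^f)\Delta_l\|^2&\le\delta\,d_f(\nu),\label{eq:mb}\\
\|\nu^f\Delta_k\|&\le\delta.\label{eq:mc}
\end{align}
Here $\xi=0$ in Theorem~\ref{thm:small}, and $\xi\lesssim e^{2/\delta}e^{-K\delta^2/8}$ in Theorem~\ref{thm:many}.
\end{lemma}

\begin{IEEEproof}
In Theorem~\ref{thm:small}, both $\|\Delta_k(\cdot|x,s)\|$ and $Z_\phi$ are at most $\eps\sqrt{|\cY|}$. All three bounds follow, using \eqref{eq:hell} for the second.

Consider Theorem~\ref{thm:many}, and write $Z=Z_\phi$ and $\pi=\pi(\nu)$. Under $P$, given $A$, the variable $z_\phi(x,S)$ is a sum of $K$ independent centered terms, the $k$th of which is bounded by $\sqrt2\|\phi_k\|/K$. Hoeffding's inequality gives $\Pr\{|z_\phi(x,S)|>u\}\le2e^{-Ku^2/4}$. Since $\pi^f\le\eta^{-4}P$, it follows that
\begin{equation}
\E_{\pi^f}e^{KZ^2/8}\le3|\cX|\eta^{-4}.
\label{eq:subg}
\end{equation}
We use the variational inequality $\E_\pi\varphi\le D(\pi\|\pi^f)+\log\E_{\pi^f}e^\varphi$ twice.

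With $\varphi=(2/\delta)\mathbf 1\{Z>\delta\}$, it gives
\[
2\pi\{Z>\delta\}\le\delta D(\pi\|\pi^f)+e^{2/\delta}\pi^f\{Z>\delta\}.
\]
Since $Z\le2$, this and \eqref{eq:subg} prove \eqref{eq:ma}.

With $\varphi=KZ^2/8$, it gives $\E_\pi Z^2\lesssim(1+d_f(\nu))/K$. The left side of \eqref{eq:mb} equals $\max_\phi(\E_\nu z_\phi-\E_{\nu^f}z_\phi)^2$. By the Cauchy-Schwarz inequality and \eqref{eq:hell},
\[
(\E_\nu z_\phi-\E_{\nu^f}z_\phi)^2\le2\big(\E_\pi Z^2+\E_{\pi^f}Z^2\big)\sum_{x,s}\big(\sqrt\nu-\sqrt{\nu^f}\big)^2\lesssim\frac{d_f(\nu)}K.
\]
This proves \eqref{eq:mb}. Finally, the symmetry of $\pi^f$ gives
\[
\|\nu^f\Delta_k\|^2=\sum_l\lambda_l\|\nu^f\Delta_l\|^2=\max_\phi(\E_{\nu^f}z_\phi)^2\lesssim\frac1K,
\]
which proves \eqref{eq:mc}.
\end{IEEEproof}

We next show that $\psi$ decreases linearly in $d$. The proof splits a law into deterministic strategies, a standard device (see, e.g., \cite{SP}). It is the only place where the distinctness of the rows of $W$ is used.

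\begin{lemma}
\label{lem:stab}
If $\delta$ is small enough, then $\psi(\nu)\le-c\,d(\nu)+c'\xi$ for all $\nu$.
\end{lemma}

\begin{IEEEproof}
Put $\pi=\pi(\nu)$. Let $L:\cA\to\cX$ be a random map with independent values $L(a)\sim\nu(\cdot|A=a)$, the law being arbitrary if $\pi\{A=a\}=0$. Let $f(a)$ be a most likely value of $L(a)$, and put $\bar\nu=\E[\pi\circ L]$. Then $\bar\nu$ and $\nu$ have the same $S$-marginal and the same $(X,A)$-marginal. In particular,
\[
d_f(\bar\nu)=d_f(\nu)=w+D_f,\qquad\text{where }w=\nu\{X\ne f(A)\},\quad D_f=D(\pi\|\pi^f).
\]

We first show that $\psi(\bar\nu)\le-c\,d_f(\nu)$. We have
\begin{equation}
\psi(\bar\nu)=\E\,\psi(\pi\circ L)-\sum_k\lambda_k\E\,D\big((\pi\circ L)W_k\,\|\,\bar\nu W_k\big).
\label{eq:split}
\end{equation}
Since $\Pr\{L=f\}\ge|\cX|^{-|\cA|}$, the first term is at most $-cD_f$ by \eqref{eq:face}. As $w\le1$, this suffices unless $D_f$ is below a small constant. In that case Pinsker's inequality gives $\pi\{A=a\}\ge\eta^4P_A(a)/2$ for all $a$, and it remains to show that the sum in \eqref{eq:split} is at least $cw$.

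Let $L'$ be an independent copy of $L$, and put
\[
\mu=\pi\circ L-\pi\circ L',\qquad\sigma=\sum_a\Pr\{L(a)\ne L'(a)\}.
\]
Note that $\sigma\ge w$ and $\sigma\ge\Pr\{L\ne L'\}$. By independence across $a$ and regularity,
\[
\E\|\mu W\|^2=\sum_a\pi\{A=a\}^2\,\E\big\|W(\cdot|L(a),a)-W(\cdot|L'(a),a)\big\|^2\ge c\sigma.
\]
For every map $f'$ we have $D(\pi\|\pi^{f'})\le D_f+8\log(1/\eta)\lesssim1$. So \eqref{eq:mb} and \eqref{eq:mc} give $\sum_k\lambda_k\|(\pi\circ f')\Delta_k\|^2\lesssim\delta$, and hence $\sum_k\lambda_k\E\|\mu\Delta_k\|^2\lesssim\delta\sigma$. For small $\delta$ we conclude that $\sum_k\lambda_k\E\|\mu W_k\|^2\ge c\sigma$. By Pinsker's inequality, the sum in \eqref{eq:split} is at least a quarter of this quantity, as required.

We now pass from $\bar\nu$ to $\nu$. Since $\nu W=\bar\nu W$, convexity of divergence gives
\[
\psi(\nu)-\psi(\bar\nu)\le\sum_k\lambda_k\Big\langle\log\frac{\nu W_k}{Q_k},\,(\nu-\bar\nu)\Delta_k\Big\rangle.
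\]
The logarithms are bounded by $\log(1/\eta)$, so the right side is a constant times $\E_\nu z_\phi-\E_{\bar\nu}z_\phi$ for some admissible $\phi$. Subtract $z_\phi(f(A),S)$, which has the same mean under both laws, and apply \eqref{eq:ma} to $\nu$ and to $\bar\nu$. This gives $\psi(\nu)-\psi(\bar\nu)\lesssim\delta\,d_f(\nu)+\xi$, and the lemma follows.
\end{IEEEproof}

\section{Proof of the Converses in Theorems~\ref{thm:small} and~\ref{thm:many}}
\label{app:conv}

Consider a sequence of codes of rate $R$ with vanishing error probability. We use Fano's inequality, the bound $H(Y_k^n)\le n\,\E[-\log Q_k(Y_k)]$, and \eqref{eq:first}. For each $k$ they give
\[
R-o(1)\le\int_0^1\big[\E[-\log Q_k(Y_k)]-H(Y_k|U_{k,t})-I(U_{k,t};S)\big]\,dt
=\RGP+\int_0^1\E\,\psi_k(\nu[U_{k,t}])\,dt.
\]
Averaging with the weights $\lambda_k$ and applying Lemma~\ref{lem:stab}, we obtain
\begin{equation}
R-o(1)\le\RGP-c\,\mathcal D+c'\xi+\int_0^1\gamma_t\,dt,
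\label{eq:main}
\end{equation}
where
\[
\mathcal D=\sum_k\lambda_k\int_0^1\E\,d(\nu[U_{k,t}])\,dt,\qquad
\gamma_t=\sum_k\lambda_k\E\,(\psi_k-\psi)(\nu[U_{k,t}]).
\]
The term $\gamma_t$ would vanish if all the $U_{k,t}$ were the same. We show that $\int\gamma_t\,dt\lesssim\sqrt\delta\,\mathcal D$.

\subsection{The Common Variable}

Choose $j$ with $\int_0^1\E\,d(\nu[U_{j,t}])\,dt\le\mathcal D$. Let $f_t$ attain $d(\nu[U_{j,t}])$. The first term of $d_f$ is linear in $\nu$, so the chain rule gives
\[
\E\,d_{f_t}(\nu[V_{j,t}])=\E\,d(\nu[U_{j,t}])+I(V_{j,t};S|U_{j,t}).
\]
By Lemma~\ref{lem:key}, the integral of the right side is $\lesssim\mathcal D$. Hence
\begin{equation}
\int_0^1\E\,d(\nu[V_{j,\theta t}])\,dt\le\frac1\theta\int_0^1\E\,d(\nu[V_{j,t}])\,dt\lesssim\mathcal D.
\label{eq:Vclose}
\end{equation}

Now fix $t$, and write $\nu'=\nu[V_{j,\theta t}]$ and $\nu_k=\nu[U_{k,t}]$. By Lemma~\ref{lem:degrade}, we may assume that $\nu_k=\E[\nu'|U_{k,t}]$ for every $k$. Let $f'$ attain $d(\nu')$, let $f_k$ attain $d(\nu_k)$, and put $r_k=\E[d(\nu')+d(\nu_k)]$.

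If $f'\ne f_k$, then $\nu^{f'}\{X\ne f_k(A)\}\ge\eta^4\min_aP_A(a)$. By \eqref{eq:hell}, it follows that
\[
\mathbf 1\{f'\ne f_k\}\lesssim\nu'\{X\ne f_k(A)\}+d(\nu').
\]
The first term on the right has the same mean as $\nu_k\{X\ne f_k(A)\}$. Taking expectations and using \eqref{eq:hell} again, we get
\begin{equation}
\Pr\{f'\ne f_k\}\lesssim r_k,\qquad\E\|\nu'-\nu_k\|_1^2\lesssim r_k.
\label{eq:agree}
\end{equation}

\subsection{The Gain From Separate Variables}

Put
\[
J_{kl}=\E\,D(\nu'W_l\|\nu_kW_l),\qquad J_k=\E\,D(\nu'W\|\nu_kW).
\]
Since $\nu_k=\E[\nu'|U_{k,t}]$, we have $J_{kl}=\E\,D(\nu'W_l\|Q_l)-\E\,D(\nu_kW_l\|Q_l)$. Subtracting $\sum_k\lambda_k\E(\psi_k-\psi)(\nu')=0$ from $\gamma_t$ therefore gives
\begin{equation}
\gamma_t=\sum_{k,l}\lambda_k\lambda_l(J_{kl}-J_k)-\sum_k\lambda_k(J_{kk}-J_k).
\label{eq:gamma}
\end{equation}

To compare $J_{kl}$ with $J_k$, we use the formula
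\[
D(p\|q)=\int_0^1(1-u)\sum_y\frac{(p(y)-q(y))^2}{q(y)+u(p(y)-q(y))}\,du.
\]
If $p$, $q$, $p+e$ and $q+e'$ are laws with entries at least $\eta$, it shows that
\begin{equation}
|D(p+e\|q+e')-D(p\|q)|\lesssim\|p-q\|^2\|e'\|+\|p-q\|\,\|e-e'\|+\|e-e'\|^2.
\label{eq:taylor}
\end{equation}
We take $p=\nu'W$, $q=\nu_kW$, $e=\nu'\Delta_l$ and $e'=\nu_k\Delta_l$. By \eqref{eq:agree}, $\E\|p-q\|^2\lesssim r_k$. Define
\[
e_1=(\nu'-\nu^{f_k})\Delta_l,\qquad e_2=(\nu_k-\nu^{f_k})\Delta_l,\qquad a_l=\E\|(\nu'-\nu^{f'})\Delta_l\|^2.
\]
Then $e-e'=e_1-e_2$, and $\|e'\|\le\delta+\|e_2\|$ by \eqref{eq:mc}. Also $e_2=\E[e_1|U_{k,t}]$. So Jensen's inequality, \eqref{eq:mc} and \eqref{eq:agree} give
\[
\E\|e_2\|^2\le\E\|e_1\|^2\le2a_l+8\delta^2\Pr\{f'\ne f_k\}\lesssim a_l+\delta r_k.
\]
Since $\|p-q\|\le2$, taking expectations in \eqref{eq:taylor} yields
\[
|J_{kl}-J_k|\lesssim\delta r_k+\sqrt{r_k(a_l+\delta r_k)}+a_l\lesssim\sqrt\delta\,r_k+\frac{a_l}{\sqrt\delta}.
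\]
By \eqref{eq:mb}, $\sum_l\lambda_la_l\le\delta\,\E\,d(\nu')$. Both sums in \eqref{eq:gamma} are therefore $\lesssim\sqrt\delta\sum_k\lambda_kr_k$ in absolute value. Integrating over $t$ and using \eqref{eq:Vclose}, we conclude that
\[
\int_0^1\gamma_t\,dt\lesssim\sqrt\delta\,\mathcal D.
\]

\subsection{Conclusion}

Fix $\delta$ so small that Lemma~\ref{lem:stab} holds and $\int\gamma_t\,dt\le c\,\mathcal D$, with $c$ as in \eqref{eq:main}. This choice depends only on $\eta$, $W$ and $P_A$. Letting $n\to\infty$ in \eqref{eq:main} gives
\[
C\le\RGP+c'\xi.
\]
In Theorem~\ref{thm:small} we have $\xi=0$, so $C=\RGP$. In Theorem~\ref{thm:many}, $\xi$ is exponentially small for large $K$. The remaining values of $K$ are covered by increasing $c_1$, since $C\le\log|\cY|$.

Finally, let $U$ attain \eqref{eq:RGP} in the setting of Theorem~\ref{thm:small}. By \eqref{eq:golden} and Lemma~\ref{lem:stab},
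\[
\RGP\le\RGP+\E\,\psi(\nu[U])\le\RGP-c\,\E\,d(\nu[U]).
\]
Hence each value of $\nu[U]$ equals some $\nu^f$. Merging the values of $U$ that have the same $f$ changes none of the mutual informations. This proves the last assertion of Theorem~\ref{thm:small}.

\section{Proof of the Converse in Theorem~\ref{thm:binary}}
\label{app:binary}

We may take $Z_1$ and $Z_2$ to be independent. Put $N=S_1\oplus S_2$, and let $T=N\oplus Z_1$. We claim that for every joint law of $(X,S_1,S_2)$,
\begin{equation}
H(Y_1,Y_2)\ge H(T)+H(Z_1).
\label{eq:capable}
\end{equation}
Fix the law of $N$. The left side is concave in the conditional law of $X\oplus S_1$ given $N$. It is therefore smallest when $X\oplus S_1$ is a function of $N$. Such a function is either a constant or $N$ plus a constant. In the first case $X\oplus S_1$ is constant, and in the second $X\oplus S_2$ is. In both cases \eqref{eq:capable} holds with equality, which proves the claim.

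The inequality extends to blocks in the same way as the more capable order \cite{KM}. Apply Lemma~\ref{lem:interp} with $T_1=(Y_1,Y_2)$ and $T_0=T$, and use \eqref{eq:capable} for each value of $O_t$. Since $T^n$ is i.i.d.\ and independent of $M$, we obtain
\[
H(Y_1^n,Y_2^n|M)\ge nH(T)+nH(Z_1).
\]
Fano's inequality at the two receivers now gives
\[
2n(R-o(1))\le2n\log2-H(Y_1^n|M)-H(Y_2^n|M)\le n\big[2\log2-H(T)-H(Z_1)\big],
\]
which is the required bound.

\end{document}
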